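\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{esint}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\title{Periodic Homogenization of the Signorini Problem:\\ Sharp Rates for Solutions and Free Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the scalar Signorini problem for an elliptic operator with $\e$-periodic coefficients in a bounded smooth domain. For measurable coefficients and $L^2$ data, the solutions are shown to converge in $L^2$ at the optimal rate $O(\e)$, with no hypothesis on the contact set. For H\"older continuous coefficients, the optimal growth estimate of order $3/2$ holds at every free boundary point, uniformly in $\e$. Near regular points the free boundaries converge at the rate $O(\e\ln(1/\e))$. A smooth laminate shows that the logarithm cannot be removed.
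\end{abstract}

\section{Introduction}

This paper concerns the quantitative homogenization of the Signorini (or thin obstacle) problem
\begin{equation}\label{SP}
\left\{
\begin{aligned}
&\cL_\e u_\e+u_\e=F &&\text{in }\Omega,\\
&u_\e\ge0,\quad \frac{\partial u_\e}{\partial\nu_\e}\ge 0,\quad u_\e\frac{\partial u_\e}{\partial\nu_\e}=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Here $\Omega\subset\R^d$, $d\ge2$, is a bounded smooth domain with outward unit normal $n$, and
$$
\cL_\e=-\dv\big(A(x/\e)\nabla\big),\qquad \frac{\partial}{\partial\nu_\e}=n\cdot A(x/\e)\nabla,\qquad \e>0 .
$$
The matrix $A$ is real and measurable, and for some $\lambda>0$,
\begin{equation}\label{ell}
A=A^T,\qquad \lambda|\xi|^2\le A(y)\xi\cdot\xi\le\lambda^{-1}|\xi|^2\quad\text{for }\xi\in\R^d\text{ and a.e. }y\in\R^d .
\end{equation}
It is also periodic:
\begin{equation}\label{per}
A(\cdot+z)=A\quad\text{for all }z\in\mathbb{Z}^d .
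\end{equation}
For $F\in L^2(\Omega)$, the solution $u_\e$ is the minimizer of $\int_\Omega\big(A(x/\e)\nabla v\cdot\nabla v+v^2-2Fv\big)$ over
$$
\cK=\{v\in H^1(\Omega):\ v\ge0\text{ on }\partial\Omega\}.
$$
If $F\in L^p(\Omega)$ with $p>d$, then $u_\e$ is continuous on $\overline\Omega$. The free boundary $\Gamma_\e$ is the boundary, relative to $\partial\Omega$, of the set $\{x\in\partial\Omega: u_\e(x)>0\}$.

Problem \eqref{SP} describes diffusion in a composite enclosed by a semipermeable membrane, and it is the scalar model of frictionless contact. The qualitative theory of homogenization for variational inequalities is classical \cite{BLP}. As $\e\to0$, $u_\e$ converges weakly in $H^1(\Omega)$ to the solution $u_0$ of \eqref{SP} with $A(x/\e)$ replaced by the homogenized matrix $\widehat A$. We write $\Gamma_0$ for the free boundary of $u_0$.

For linear boundary conditions the optimal rate in $L^2(\Omega)$ is $O(\e)$. See \cite{Gr,Su} for the Dirichlet and Neumann problems, and \cite{SZ} for mixed conditions on a prescribed partition of $\partial\Omega$. In \eqref{SP} the partition is unknown, moves with $\e$, and may be very irregular. For nonlinear contact laws of at most linear growth, Ye and Cui \cite{YC} obtained the rate $O(\e^{1/2})$ and conjectured the bound $C\e\|u_0\|_{H^2(\Omega)}$ in $L^2(\Omega)$; see also \cite{YCC} for Tresca friction. The Signorini condition is more singular than the laws in \cite{YC}, although the same energy argument gives $O(\e^{1/2})$ for it. One may also compare $u_\e$ with the solution of a Neumann problem by the maximum principle. This requires an error estimate in $L^\infty$, and the known one \cite{KLS2} needs more regular data and loses a logarithm.

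We begin by proving the first-order estimate for \eqref{SP}.

\begin{theorem}\label{T1}
Suppose that $A$ satisfies \eqref{ell}--\eqref{per}. Then for every $F\in L^2(\Omega)$,
\begin{equation}\label{rate}
\|u_\e-u_0\|_{L^2(\Omega)}\le C\e\|u_0\|_{H^2(\Omega)}\le C\e\|F\|_{L^2(\Omega)},
\end{equation}
where $C$ depends only on $d$, $\lambda$ and $\Omega$.
\end{theorem}

The order of \eqref{rate} is optimal (Remark \ref{R-opt}). The proof uses one sign-constrained dual problem for each sign of the error. This device comes from finite element analysis; see Mosco \cite{Mo} and Christof and Haubner \cite{CH}. The dual solutions have only $H^1$ bounds, so the boundary layer term cannot be treated as in the linear theory. Our main observation is that, up to $O(\e)$, this term is absorbed by two nonnegative terms in the duality identity. The normal part of $\nabla u_0$ is handled by using $\partial u_0/\partial\nu_0\ge0$, and the tangential part by using $u_0\ge0$.

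For the remaining results we assume that, for some $\alpha\in(0,1)$ and $L>0$,
\begin{equation}\label{hol}
|A(x)-A(y)|\le L|x-y|^\alpha\quad\text{for all }x,y\in\R^d .
\end{equation}

\begin{theorem}\label{T2}
Suppose that $A$ satisfies \eqref{ell}, \eqref{per} and \eqref{hol}. Let $F\in L^p(\Omega)$ with $p>2d$. Then for every $x\in\Omega$,
\begin{equation}\label{grad}
|\nabla u_\e(x)|\le C\min\{\dist(x,\Gamma_\e),1\}^{1/2}\,\|F\|_{L^p(\Omega)},
\end{equation}
where $C$ depends only on $d$, $\lambda$, $(L,\alpha)$, $p$ and $\Omega$.
\end{theorem}

The solution $\re(x_1+ix_d)^{3/2}$ shows that the exponent $1/2$ is the best possible. Optimal regularity for the Laplacian is due to Athanasopoulos and Caffarelli \cite{AC}. It was extended to variable coefficients in \cite{GS,KRS,RS}, among other works. The constants there depend on a Lipschitz, Sobolev or H\"older norm of the coefficients, and so degenerate as $\e\to0$. Uniform estimates in homogenization go back to Avellaneda and Lin \cite{AL}. We use the scheme of Armstrong and Smart \cite{ASm} (see also \cite{ASh}), in which the solution is approximated at every scale with a summable error. Since the exponent is critical, there is no decay to spare in the iteration. We rely instead on a convexity property equivalent to Almgren's monotonicity formula.

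A point $x_0\in\Gamma_0$ is called \emph{regular} if $\limsup_{r\to0}r^{-3/2}\sup_{\Omega\cap B(x_0,r)}|u_0|>0$.

\begin{theorem}\label{T3}
Suppose that $A$ satisfies \eqref{ell}, \eqref{per} and \eqref{hol}, and that $F$ is Lipschitz continuous. Let $E$ be a compact set of regular points of $\Gamma_0$. Then there exist $\rho,\e_0,C>0$ such that for $0<\e<\e_0$,
\begin{equation}\label{fb}
\begin{aligned}
\dist(x,\Gamma_\e)&\le C\e\ln(1/\e)&&\text{for all }x\in E,\\
\dist(x,\Gamma_0)&\le C\e\ln(1/\e)&&\text{for all }x\in\Gamma_\e\text{ with }\dist(x,E)<\rho .
\end{aligned}
\end{equation}
\end{theorem}

\begin{theorem}\label{T4}
Let $d\ge2$ and $A(y)=\operatorname{diag}\big(1+\frac12\sin 2\pi y_d,\,1,\dots,1\big)$. There exist a bounded smooth convex domain $\Omega$ and a Lipschitz function $F$ such that $0$ is a regular point of $\Gamma_0$ and, for all small $\e$,
$$
\dist(0,\Gamma_\e)\ge\frac{1}{8\pi^2}\,\e\ln(1/\e).
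$$
\end{theorem}

The closest earlier results concern obstacles in the interior of the domain. Aleksanyan and Kuusi \cite{AK} proved large-scale regularity of solutions and free boundaries for oscillating coefficients. Abedin and Feldman \cite{AF} obtained a rate for the bulk free boundary when the obstacle oscillates. We know of no earlier rate for $\Gamma_\e$ in \eqref{SP}. Even an $O(\e)$ error bound in $L^\infty$, combined with nondegeneracy, would give only $O(\e^{2/3})$. To prove \eqref{fb} we compare $u_\e$ with tangential translates of $u_0$, and increase the translation by $O(\e)$ at each dyadic scale. Theorem \ref{T4} shows that these increments do accumulate. All of our proofs use the maximum principle, and they do not cover the system of elasticity.

Section \ref{S2} collects the linear estimates and the local properties of solutions that we need. Theorem \ref{T1} is proved in Section \ref{S3}. Section \ref{S4} contains an approximation lemma, which is applied in Section \ref{S5} to prove Theorem \ref{T2}. Theorems \ref{T3} and \ref{T4} are proved in Section \ref{S6}.

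We write $\fint$ for averages, $g^\e(x)=g(x/\e)$, $\delta(x)=\dist(x,\partial\Omega)$, $\Omega_t=\{x\in\Omega:\delta(x)<t\}$ and $\Omega(x,r)=\Omega\cap B(x,r)$. Also, $B_r^+=B_r\cap\{y_d>0\}$ and $B_r'=B_r\cap\{y_d=0\}$.

\section{Preliminaries}\label{S2}

After a linear change of variables we may assume that $\widehat A=I$. This replaces $\mathbb Z^d$ by another lattice, which affects none of the results quoted below. Let
$$
a_\e(u,v)=\int A^\e\nabla u\cdot\nabla v\,dx,\qquad a_0(u,v)=\int\nabla u\cdot\nabla v\,dx .
$$

\subsection{Boundary charts}

Given $x_0\in\partial\Omega$, parametrize $\partial\Omega$ near $x_0$ as a graph $\varphi$ over its tangent plane, and put $\Phi(y',y_d)=\varphi(y')-y_d\,n(\varphi(y'))$. Let $D_r=D_r(x_0)=\Phi(B_r^+)$ and $\Sigma_r=\Sigma_r(x_0)=\Phi(B_r')$. Fix $r_0\in(0,1/2)$ so small that, for all $x_0$ and all $r\le100r_0$, the map $\Phi$ is a diffeomorphism on $B_r^+$ and $\Omega(x_0,r/2)\subset D_r\subset\Omega(x_0,2r)$. In these coordinates
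\begin{equation}\label{fermi}
\delta=y_d,\qquad \partial/\partial n=-\partial/\partial y_d .
\end{equation}
We identify a function on $D_r$ with its expression in the variable $y\in B_r^+$. Unless indicated otherwise, differential operators refer to the variable $x$.

To \emph{rescale at} $(x_0,r)$, where $r\le r_0$, means to apply the maps $x\mapsto(x-x_0)/r$ and $y\mapsto y/r$. This turns $\cL_\e$ into an operator of the same type with period $\e/r$. It turns $\Phi$ into a chart within $O(r)$ of an isometry in every $C^k$ norm. Fix a smooth convex domain $\cO$ with $B_3^+\subset\cO\subset B_4^+$. Its images under the rescaled charts, also denoted by $\cO$, are uniformly smooth. Estimates for smooth domains therefore hold in them with constants independent of $x_0$ and $r$.

\subsection{Linear estimates}

Assume \eqref{ell}--\eqref{per}. Let $\chi=(\chi_j)$ be the correctors. Let $\sigma_j$ be the skew-symmetric periodic flux correctors, so that $A(e_j+\nabla\chi_j)-e_j=\dv\sigma_j$. Since the equation is scalar, $\chi_j$ and $\sigma_j$ are bounded \cite{Sh}. We use two further known results.

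\medskip
\noindent\textbf{(L1)} (\cite[Theorem 5.4.1]{Sh}; see also \cite{KLS1,ASh}.) If $\cL_\e\psi=0$ in $D_r$ and $\partial\psi/\partial\nu_\e=0$ on $\Sigma_r$, then $\fint_{D_s}|\nabla\psi|^2\le C\fint_{D_r}|\nabla\psi|^2$ for $\e\le s\le r\le r_0$. No smoothness of $A$ is required.

\medskip
\noindent\textbf{(L2)} (\cite{AL,KLS1}.) Assume \eqref{hol}, and let $p>d$. Suppose that $\cL_\e\psi=f$ in $D_r$, and that either $\psi$ or $\partial\psi/\partial\nu_\e$ vanishes on $\Sigma_r$. Then
$$
\|\nabla\psi\|_{L^\infty(D_{r/2})}\le \frac Cr\Big(\fint_{D_r}\psi^2\Big)^{1/2}+Cr^{1-d/p}\|f\|_{L^p(D_r)} .
$$
The same holds in interior balls. If $\cL_\e\psi=f$ in $\cO$ and $\psi=g$ on $\partial\cO$, then $\|\nabla\psi\|_\infty\le C(\|f\|_p+\|g\|_{C^2})$.

\begin{lemma}\label{L-cons}
Let $v,\phi\in H^1(\Omega)$, $G\in H^1_0(\Omega;\R^d)$ and $W=v+\e\chi^\e\cdot G$. Then $W-v\in H_0^1(\Omega)$ and
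$$
|a_\e(W,\phi)-a_0(v,\phi)|\le C\int_\Omega\big(|\nabla v-G|+\e|\nabla G|\big)|\nabla\phi| .
$$
\end{lemma}

\begin{proof}
Since $\chi$ is bounded, Caccioppoli's inequality for the cell problem gives $\||(\nabla\chi)^\e|\,G\|_2\le C(\|G\|_2+\e\|\nabla G\|_2)$. So we may assume that $G\in C_0^\infty(\Omega;\R^d)$ and that $\phi$ is smooth. With summation in $j$,
\begin{equation}\label{flux}
A^\e\nabla W-\nabla v=(A^\e-I)(\nabla v-G)+(\dv\sigma_j)^\e G_j+\e\chi_j^\e A^\e\nabla G_j .
\end{equation}
Multiply by $\nabla\phi$ and integrate the middle term by parts. The second derivatives of $\phi$ drop out because $\sigma_j$ is skew-symmetric.
\end{proof}

\begin{lemma}\label{L-dip}
Let $\e\le r_0/4$ and $z\in\partial\Omega$. Let $H$ be a vector field supported in $\Omega(z,2\e)$ with $|H|\le1$. Then there is $\zeta\in H^1(\Omega)\cap C(\overline\Omega)$ such that $a_\e(\zeta,\psi)=\int H\cdot\nabla\psi$ for all $\psi\in H^1(\Omega)$, and
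$$
|\zeta(x)|\le C\e^d(|x-z|+\e)^{1-d}.
$$
\end{lemma}

\begin{proof}
A solution exists, is unique up to a constant, and satisfies $\|\nabla\zeta\|_2\le C\e^{d/2}$. Let $4\e\le r\le r_0$ and $D_r=D_r(z)$. Let $H'\in L^2$ vanish in $D_r$, and let $\psi$ solve the same problem with $H'$ in place of $H$. By (L1),
$$
\Big|\int H'\cdot\nabla\zeta\Big|=\Big|\int H\cdot\nabla\psi\Big|\le C\e^d\Big(\fint_{D_r}|\nabla\psi|^2\Big)^{1/2}\le C\e^dr^{-d/2}\|H'\|_2 .
$$
Thus $\|\nabla\zeta\|_{L^2(\Omega\setminus D_r)}\le C\e^dr^{-d/2}$. By De Giorgi's estimates, the oscillation of $\zeta$ is at most $C\e^dr^{1-d}$ on $D_{4r}\setminus D_{2r}$, at most $C\e^d$ on $\Omega\setminus D_{2r_0}$, and at most $C\e$ on $D_{16\e}$. Normalize $\zeta$ to vanish at a point of $\Omega\setminus D_{2r_0}$ and sum over dyadic $r$.
\end{proof}

\subsection{Local solutions}

We call $u\in H^1(D_r)$ a \emph{local solution with right-hand side} $f$ if $u\ge0$ on $\Sigma_r$ and $a_\e(u,\psi)\ge\int f\psi$ for every $\psi\in H^1(D_r)$ that vanishes on $\partial D_r\setminus\Sigma_r$ and satisfies $u+\psi\ge0$ on $\Sigma_r$. A \emph{flat solution} is a local solution in a half-ball for the Laplacian in the variable $y$, with $f=0$. The following facts are known.

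\medskip
\noindent\textbf{(S1)} (\cite{Br}.) The homogenized solution satisfies $\|u_0\|_{H^2(\Omega)}\le C\|F\|_{L^2(\Omega)}$.

\medskip
\noindent\textbf{(S2)} (\cite{AC,ACS}, \cite[Chapter 9]{PSU}.) A flat solution $v\not\equiv0$ in $B_1^+$ satisfies $\|v\|_{C^{1,1/2}(B_{3/4}^+)}\le C\|v\|_{L^2(B_1^+)}$. Almgren's frequency is nondecreasing about every center $z\in B_1'$. Equivalently, $\ln\fint_{(\partial B_s(z))^+}v^2$ is a convex function of $\ln s$.

\medskip
\noindent\textbf{(S3)} (\cite{GS,GPS,KRS}.) If $F$ is bounded, then $u_0\in C^{1,1/2}(\overline\Omega)$. The regular points form a relatively open subset of $\Gamma_0$, which is a $C^1$ manifold of dimension $d-2$. At a regular point $x_0$ the chart may be rotated so that $e_1$ is normal to $\Gamma_0$ and
$$
r^{-3/2}u_0(ry)\to a(x_0)\re(y_1+iy_d)^{3/2}\quad\text{in }C^1(\overline{B_2^+})\text{ as }r\to0 .
$$
The function $a$ is positive and continuous, and the convergence is uniform on compact sets of regular points.

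\begin{lemma}\label{L-hol}
After rescaling, let $u$ be a local solution in $B_1^+$ with right-hand side $f\in L^p$, $p>d$. Then, for some $\gamma=\gamma(d,\lambda,p)>0$,
$$
\|\nabla u\|_{L^2(B_{3/4}^+)}+\|u\|_{C^{0,\gamma}(B_{3/4}^+)}\le C\big\{\|u\|_{L^2(B_1^+)}+\|f\|_{L^p(B_1^+)}\big\}.
$$
\end{lemma}

\begin{proof}
We recall the classical argument. Let $\eta$ be a cut-off function. The test function $-\eta^2(u-k)_+$ is admissible for $k\ge0$, and $\eta^2(k-u)_+$ is admissible for every $k$. These truncations therefore satisfy Caccioppoli's inequality up to $B_1'$. This gives the $H^1$ and $L^\infty$ bounds.

In a half-ball, let $k$ be the midpoint of the range of $u$. If $k\ge0$, one of the two truncations vanishes on half of the concentric half-ball of half the radius, and De Giorgi's lemma applies to its even extension. If $k<0$, then $(k-u)_+$ vanishes on $B_1'$, and the lemma applies to its extension by zero. In either case the oscillation decays by a fixed factor, up to the contribution of $f$.
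\end{proof}

The same truncations give $\|u_\e\|_{L^\infty(\Omega)}\le C\|F\|_{L^p(\Omega)}$ for $p>d$. The next lemma is a criterion for contact.

\begin{lemma}\label{L-con}
Assume \eqref{hol} and let $p>d$. There is $\kappa>0$, independent of $\e$, $x_0$ and $r$, with the following property. After rescaling at $(x_0,r)$, let $u$ be a local solution in $B_4^+$ with $\|f\|_{L^p(B_4^+)}\le\kappa$ and $u\le\kappa-y_d$. Then $u=0$ on $B_1'$.
\end{lemma}

\begin{proof}
We write $\e$ for the rescaled period and put $\Sigma=\partial\cO\cap\{y_d=0\}$. Let $\cL_\e h=0$ in $\cO$ and $h=y_d$ on $\partial\cO$, so that $h>0$ in $\cO$. We claim that
\begin{equation}\label{hopf}
-\partial h/\partial\nu_\e\ge c\quad\text{on }\Sigma .
\end{equation}
The harmonic function $h_0$ with the same data satisfies $h_0\ge c\dist(\cdot,\partial\cO)$. By \eqref{flux}, the function $h-h_0-\e\chi^\e\cdot\nabla h_0$ solves an equation whose right-hand side is the divergence of a field bounded by $C\e$. Its boundary values are $O(\e)$ as well, so $|h-h_0|\le C\e$.

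If $\e$ is small, it follows that $h\ge\e$ at the center of any interior ball of radius $C_1\e$ tangent to $\Sigma$, for a suitable $C_1$. Dilate this ball to unit size. The coefficients are then uniformly H\"older continuous, and \eqref{hopf} follows from Harnack's inequality and the Hopf lemma for such coefficients \cite{AN}. If $\e$ is not small, use balls of a fixed radius. At their centers $h\ge c$, by (L2) and Harnack's inequality.

Let $\eta$ be smooth, with $0\le\eta\le1$, $\eta=0$ on $B_1$ and $\eta=1$ outside $B_2$. Let $\cL_\e w=f$ in $\cO$ and $w=\kappa\eta$ on $\partial\cO$. By (L2), $|\nabla w|\le C\kappa$. For small $\kappa$, the function $S=w-h$ thus satisfies $S\ge0$ and $\partial S/\partial\nu_\e\ge0$ on $\Sigma$. Also $S\ge u$ on $\partial\cO\setminus B_2$. Testing with $-(u-S)_+$ gives $u\le S$ in $\cO$, and $S=0$ on $B_1'$.
\end{proof}

\section{Convergence rates in $L^2$}\label{S3}

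In this section $A$ satisfies only \eqref{ell}--\eqref{per}. The main task is to bound $\int_{\Omega_\e}|\nabla v||\nabla\phi|$ in the following situation. The function $v$ satisfies
\begin{equation}\label{hyp-v}
\|v\|_{H^2(\Omega)}\le1,\qquad v\ge0\ \text{ and }\ g:=\partial v/\partial n\ge0\quad\text{on }\partial\Omega .
\end{equation}
The functions $\phi$ and $h$ satisfy $\|\phi\|_{H^1(\Omega)}+\|h\|_{L^2(\Omega)}\le1$ and
\begin{equation}\label{hyp-phi}
\phi\ge0\ \text{ in }\Omega,\qquad\langle\mu,\psi\rangle:=\int_\Omega h\psi-a_\e(\phi,\psi)\ge0\quad\text{for all }\psi\in\cK .
\end{equation}
In particular, the functional $\mu$ vanishes on $H^1_0(\Omega)$ and is monotone with respect to traces.

Extend $n$ smoothly to $\overline\Omega$, with $n=-\nabla\delta$ in $\Omega_{10r_0}$. Put $v_n=n\cdot\nabla v$ and $T=\nabla v-v_nn$. Define
$$
P(x)=\int_\Omega\frac{|\nabla^2v(z)|+|\nabla v(z)|}{|x-z|^{d-1}}\,dz .
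$$
Since the Riesz transforms are bounded on $L^2$, we have $\|P\|_{H^1(\Omega)}\le C$, and so $\langle\mu,P\rangle\le C$. The trace of $P$ is given by the same integral, as one sees by truncating the density. Below, sums in $r$ or $s$ run over dyadic numbers not exceeding $2\operatorname{diam}\Omega$. For $x\in\overline\Omega$,
\begin{equation}\label{P}
\sum_r r\fint_{\Omega(x,r)}\big(|\nabla^2v|+|\nabla v|\big)+\sup_{r}\fint_{\Omega(x,r)}|\nabla v|\le CP(x).
\end{equation}
The first bound follows from Fubini's theorem. The second follows from the first by Poincar\'e's inequality and telescoping.

Let $K\ge8$ and $\ell=K\e$, and assume that $\ell\le r_0$. Constants that depend on $K$ are written $C_K$. Let $\{x_j\}$ be a maximal $\ell/4$-separated subset of $\partial\Omega$. Put $D^j=D_\ell(x_j)$, $mD^j=D_{m\ell}(x_j)$ and $\Sigma^j=\Sigma_\ell(x_j)$. The sets $D^j$ cover $\Omega_\e$, and the sets $8D^j$ have bounded overlap.

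\begin{lemma}\label{L-nor}
Under \eqref{hyp-v}--\eqref{hyp-phi},
$$
\int_{\Omega_\e}|v_n||\nabla\phi|\le CK^{-1/2}\int_{\partial\Omega}g\phi+C_K\e .
$$
\end{lemma}

\begin{proof}
Let $\eta_j$ be a Lipschitz function with $0\le\eta_j\le1$, equal to $1$ on $4D^j$ and to $0$ outside $8D^j$. We first show that
\begin{equation}\label{loc}
\Big(\fint_{2D^j}\phi^2\Big)^{1/2}\le C\fint_{\Sigma^j}\phi+C\ell^{2-d}\langle\mu,\eta_j\rangle+C\ell^2\Big(\fint_{4D^j}h^2\Big)^{1/2}.
\end{equation}
Let $V$ be the space of functions in $H^1(\Omega)$ that vanish outside $4D^j$. Define $q_1,q_2,q_3\in V$ by
$$
a_\e(q_1,\psi)=\langle\mu,\psi\rangle,\qquad a_\e(q_2,\psi)=\int h\psi,\qquad a_\e(q_3,\psi)=\int_{\Sigma^j}\psi\qquad(\psi\in V).
$$
Then $q_1\ge0$, and $0\le q_3\le C\ell$ by De Giorgi's estimate. Hence
$$
\int_{\Sigma^j}q_1=\langle\mu,q_3\rangle\le C\ell\langle\mu,\eta_j\rangle .
$$
By the energy and trace inequalities, the $L^2$ averages of $q_2$ over $2D^j$ and over $\Sigma^j$ are bounded by the last term of \eqref{loc}.

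The function $\theta=\phi+q_1-q_2$ satisfies $a_\e(\theta,\psi)=0$ for $\psi\in V$, and it equals $\phi$ outside $4D^j$. So $\theta\ge0$. Harnack's inequality, applied after even reflection in the chart, gives $\sup_{2D^j}\theta\le C\fint_{\Sigma^j}\theta$. Since $0\le\phi\le\theta+q_2$, we obtain \eqref{loc}.

By \eqref{hyp-phi}, $\phi$ satisfies Caccioppoli's inequality up to $\partial\Omega$. We also have $|D^j\cap\Omega_\e|\le CK^{-1}\ell^d$. The Cauchy inequality and \eqref{loc} now yield
\begin{equation}\label{loc2}
\int_{D^j\cap\Omega_\e}|\nabla\phi|\le CK^{-1/2}\int_{\Sigma^j}\phi+C\ell\langle\mu,\eta_j\rangle+C\ell^{1+d/2}\|h\|_{L^2(4D^j)} .
\end{equation}
Let $g_j=\fint_{\Sigma^j}g\ge0$ and $E_j=\ell\|\nabla v_n\|_{L^2(D^j)}\|\nabla\phi\|_{L^2(D^j)}$. Then $\sum E_j\le C\ell$. By the Poincar\'e and trace inequalities,
$$
\int_{D^j}|v_n-g_j||\nabla\phi|\le CE_j,\qquad
\Big|\int_{\Sigma^j}(g-g_j)\phi\Big|=\Big|\int_{\Sigma^j}(g-g_j)\Big(\phi-\fint_{\Sigma^j}\phi\Big)\Big|\le CE_j .
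$$
The trace inequality in $W^{1,1}$ and \eqref{P} give $g_j\le CP$ on $8D^j$. Therefore $\sum g_j\eta_j\le CP$ and $\sum g_j^2\ell^d\le C$. Multiply \eqref{loc2} by $g_j$ and sum in $j$. Since $g\phi\ge0$, we get
$$
\int_{\Omega_\e}|v_n||\nabla\phi|\le CK^{-1/2}\int_{\partial\Omega}g\phi+C\ell\langle\mu,P\rangle+C\ell ,
$$
which proves the lemma.
\end{proof}

\begin{lemma}\label{L-tan}
Under \eqref{hyp-v}--\eqref{hyp-phi},
$$
\int_{\Omega_\e}|T||\nabla\phi|\le CK^{-1}\langle\mu,v\rangle+C_K\e .
$$
\end{lemma}

\begin{proof}
We start with an averaged form of Glaeser's inequality for nonnegative functions:
\begin{equation}\label{gla}
\sum_{r\ge\ell}\fint_{\Omega(x,r)}|T|\le\frac C\ell\,v(x)+CP(x)\quad\text{for a.e. }x\in\partial\Omega .
\end{equation}
By \eqref{P}, only the terms with $r\le r_0/2$ need attention. Use the chart centered at $x$, in which $|T|\le C|\nabla_{y'}v|$. Let $\beta(s)=s\fint_{B_s^+}|\nabla_y^2v|$, so that $\sum_{s\le r_0}\beta(s)\le CP(x)$. Let $l_s$ be the affine function of $y$ such that $v-l_s$ and its gradient have mean zero over $B_s^+$. Then
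$$
\fint_{B_s^+}|v-l_s|+\fint_{B_s'}|v-l_s|+s\fint_{B_s^+}|\nabla_y(v-l_s)|\le Cs\beta(s).
$$
In particular, $|l_s(0)-l_{s/2}(0)|\le Cs\beta(s)$. For a.e.\ $x$ we have $P(x)<\infty$ and $\fint_{B_s^+}v\to v(x)$, and then $l_s(0)\to v(x)$ as $s\to0$.

Now average the inequality $v\ge0$ over the half of $B_r'$ on which $y'\cdot\nabla_{y'}l_r\le0$. This gives $cr|\nabla_{y'}l_r|\le l_r(0)+Cr\beta(r)$. Consequently,
$$
\fint_{B_r^+}|T|\le\frac Cr\,v(x)+C\sum_{s\le r}\frac sr\,\beta(s),
$$
and \eqref{gla} follows by summation in $r$.

Next let $t_j=\fint_{D^j}|T|$. By Poincar\'e's inequality,
\begin{equation}\label{tj}
\int_{\Omega_\e}|T||\nabla\phi|\le\sum_jt_j\int_{D^j\cap\Omega_\e}|\nabla\phi|+C\ell .
\end{equation}
Let $H_j=\nabla\phi/|\nabla\phi|$ on $D^j\cap\Omega_\e\cap\{\nabla\phi\ne0\}$, and $H_j=0$ elsewhere. This field is a sum of at most $CK^{d-1}$ fields as in Lemma \ref{L-dip}, with centers in $B(x_j,3\ell)$. The sum $\zeta_j$ of the corresponding solutions satisfies $|\zeta_j|\le C_K\e$ in $\overline\Omega$ and
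$$
|\zeta_j(x)|\le C\e\,\ell^{d-1}|x-x_j|^{1-d}\quad\text{if }|x-x_j|\ge4\ell .
$$
For $r\ge\ell$, integration along the normal segments gives
$$
\sum_{|x_j-x|\le r}t_j\ell^{d-1}\le\frac C\ell\int_{\Omega_\ell\cap B(x,3r)}|T|\le C\int_{\Omega(x,8r)}\big(r^{-1}|T|+|\nabla T|\big).
$$
Only a bounded number of indices satisfy $|x-x_j|<4\ell$, and for them $t_j\le CP(x)$. In view of \eqref{P}, the function $\zeta=\sum t_j\zeta_j$ thus satisfies
$$
|\zeta(x)|\le C_K\e P(x)+C\e\sum_{r\ge\max\{\ell,\delta(x)\}}\fint_{\Omega(x,r)}|T| .
$$

In $\Omega$ this gives $|\zeta|\le C_K\e(1+|\ln\delta|)P$. Since $P$ is bounded in $L^q(\Omega)$ for some $q>2$, we obtain $\|\zeta\|_{L^2(\Omega)}\le C_K\e$. On $\partial\Omega$, \eqref{gla} gives $|\zeta|\le CK^{-1}v+C_K\e P$. Therefore
$$
\sum_jt_j\int_{D^j\cap\Omega_\e}|\nabla\phi|=a_\e(\zeta,\phi)=\int_\Omega h\zeta-\langle\mu,\zeta\rangle\le C_K\e+CK^{-1}\langle\mu,v\rangle .
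$$
Together with \eqref{tj}, this completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
The second inequality in \eqref{rate} is (S1). For the first we normalize $\|u_0\|_{H^2(\Omega)}=1$, so that $v=u_0$ satisfies \eqref{hyp-v}. We may assume that $\e$ is small, because $\|u_\e\|_2\le\|F\|_2\le C$. For $\e\ge0$ put
$$
b_\e(u,\psi)=a_\e(u,\psi)+\int_\Omega u\psi,\qquad\langle g_\e,\psi\rangle=b_\e(u_\e,\psi)-\int_\Omega F\psi .
$$
Then $g_\e\ge0$ on $\cK$, $\langle g_\e,u_\e\rangle=0$, and $\langle g_0,\psi\rangle=\int_{\partial\Omega}g\psi$. Let
$$
W=u_0+\e\min\{\delta/\e,1\}\,\chi^\e\cdot\nabla u_0,\qquad R(\psi)=b_\e(W,\psi)-b_0(u_0,\psi).
$$
We have $\|W-u_0\|_2\le C\e$, and by Lemma \ref{L-cons},
\begin{equation}\label{R}
|R(\psi)|\le C\e\|\psi\|_{H^1(\Omega)}+C\int_{\Omega_\e}|\nabla u_0||\nabla\psi| .
\end{equation}

Let $u$ be one of the two functions $u_\e$ and $u_0$. Let $\mathcal C$ be the closure in $H^1(\Omega)$ of
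$$
\{\psi:\ \psi\le mu\text{ on }\partial\Omega\text{ for some }m\ge0\}.
$$
This is a convex cone. It contains $-\cK$ and $\pm u$, and it is invariant under $\psi\mapsto\psi_+$. Given $0\le f\in L^2(\Omega)$, let $\phi$ minimize $\frac12b_\e(\psi,\psi)-\int f\psi$ over $\mathcal C$, and put $h=f-\phi$. We scale $f$ so that $\|f\|_2=c$, with $c=c(\lambda)$ so small that $\|\phi\|_{H^1}+\|h\|_2\le1$.

Comparison with $\phi_+$ shows that $\phi\ge0$. By minimality, the functional $\mu$ in \eqref{hyp-phi} is nonpositive on $\mathcal C$. Thus \eqref{hyp-phi} holds, and $\langle\mu,u\rangle=0$. Define the nonnegative numbers
$$
Q_\e=\langle g_\e,\phi\rangle+\langle\mu,u_\e\rangle,\qquad Q_0=\langle g_0,\phi\rangle+\langle\mu,u_0\rangle .
$$
If $u=u_\e$, then $g_\e\le0$ on $\mathcal C$, and so $Q_\e=0$. Likewise $Q_0=0$ if $u=u_0$. Since $W-u_0\in H^1_0(\Omega)$,
$$
\int_\Omega f(u_\e-W)=b_\e(\phi,u_\e-W)+\langle\mu,u_\e-u_0\rangle=Q_\e-Q_0-R(\phi).
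$$
By \eqref{R} and Lemmas \ref{L-nor} and \ref{L-tan}, we can fix $K$ so large that
$$
|R(\phi)|\le Q_0+C\e .
$$
The choice $u=u_\e$ now gives $\int f(u_\e-W)\le C\e$, and the choice $u=u_0$ gives $\int f(u_\e-W)\ge-C\e$. As $f\ge0$ with $\|f\|_2=c$ is arbitrary, $\|u_\e-W\|_2\le C\e$.
\end{proof}

\begin{remark}\label{R-opt}
Suppose that $\chi\not\equiv0$. Take $0\not\equiv u_0\in C_0^\infty(\Omega)$ and $F=u_0-\Delta u_0$. For small $\e$ the last term in \eqref{R} vanishes, and the variational inequality gives $\|u_\e-W\|_{H^1}\le C\e$. So $(u_\e-W)/\e$ is precompact in $L^2(\Omega)$. On the other hand, $\chi^\e\cdot\nabla u_0$ has no strongly convergent subsequence as $\e\to0$. Hence $\liminf_{\e\to0}\e^{-1}\|u_\e-u_0\|_2>0$.
\end{remark}

\section{Approximation}\label{S4}

In this section and the next we assume \eqref{hol} and $p>2d$, and we fix $x_0\in\partial\Omega$. At scales $r>\e$ we use the chart $\Phi$. At scales $r\le\e$ we use $\Phi\circ S$, where $S$ is the upper triangular matrix with positive diagonal such that
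$$
SS^T=\widetilde A/\widetilde A_{dd},\qquad\widetilde A=D\Phi(0)^TA(x_0/\e)D\Phi(0).
$$
This does not change the coordinate $y_d$, and it makes the coefficient matrix at $y=0$ a multiple of $I$. Take $r_1=cr_0$ so that $S(B_{r_1})\subset B_{r_0}$. For $r\le r_1$ put
$$
N(u,r)=r^{-3/2}\Big(\fint_{B_r^+}u^2\,dy\Big)^{1/2},\qquad\omega(r)=r^{\frac12-\frac dp}+\min\Big\{\frac\e r,\frac r\e\Big\}.
$$

\begin{lemma}\label{L-app}
After rescaling at $(x_0,r)$, let $U$ be a local solution in $B_1^+$ with right-hand side $f$. Suppose that $N(U,1)\le1$ and $\|f\|_{L^p(B_1^+)}\le C\omega(r)$. Then there is a flat solution $v$ in $B_{1/2}^+$ with $\|v\|_{L^2(B_{1/2}^+)}\le C$ and
$$
\|U-v\|_{L^\infty(B_{1/4}^+)}\le C\omega(r)^\sigma,
$$
where $\sigma\in(0,1)$ depends only on $d$, $\lambda$, $\alpha$ and $p$.
\end{lemma}

\begin{proof}
We may assume that $\omega(r)$ is small. By Lemma \ref{L-hol} and Fubini's theorem, there is $\rho\in(1/2,3/4)$ such that
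\begin{equation}\label{good}
\int_{B_\rho^+}\varrho^{-1/8}|\nabla U|^2\le C,\qquad\text{where }\varrho(y)=\rho-|y| .
\end{equation}
Let $v$ be the flat solution in $B_\rho^+$ that equals $U$ on $(\partial B_\rho)^+$. Then $\|v\|_{H^1(B_\rho^+)}\le C$. By Lemma \ref{L-hol}, (S2) and interpolation, it suffices to bound $\|U-v\|_{L^2(B_\rho^+)}$ by a positive power of $\omega(r)$.

Let $\epsilon=\e/r$. Suppose that $W-v\in H_0^1(B_\rho^+)$, and put $\phi=U-W$. Then $-\phi$ is an admissible test function for $U$, and $\phi$ is one for $v$. So for any constant $c_0>0$,
\begin{equation}\label{en}
a_\epsilon(\phi,\phi)\le\int f\phi+c_0\int\nabla_yv\cdot\nabla_y\phi\,dy-a_\epsilon(W,\phi).
\end{equation}
If $r\le\e$, the coefficients in the variable $y$ differ from some $c_0I$ by $O(r+(r/\e)^\alpha)$. In this case we take $W=v$, and the proof is complete.

Suppose that $r>\e$. We first show that $\nabla v$ does not concentrate near $\partial B_\rho$. In this paragraph gradients are taken in $y$. For small $t>0$ let $\psi=\max\{\varrho,t\}^{-1/8}$ and $w=v-U$. Put
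$$
X=\|\psi^{1/2}w/\varrho\|_2,\qquad Y=\|\psi^{1/2}\nabla w\|_2,\qquad Z=\|\psi^{1/2}\nabla U\|_2 .
$$
Note that $|\nabla\psi|\le\psi/(8\varrho)$. Hardy's inequality for the even extension of $\psi^{1/2}w$ gives $X\le2Y+X/8$, so $X\le3Y$. The test function $-t^{1/8}\psi w$ is admissible for $v$, and it gives $Y^2\le YZ+\frac18X(Y+Z)$. Hence $Y\le CZ\le C$ by \eqref{good}, and
\begin{equation}\label{lay}
\int_{\{\varrho<2t\}}|\nabla v|^2\le Ct^{1/8}.
\end{equation}

Now let $t=\epsilon^{1/(4d+16)}$ and $s=\epsilon^{1/2}$. Choose a cut-off function $\eta$ with $|\nabla\eta|\le C/s$, equal to $1$ on $\{\varrho\ge2t,\ y_d\ge2s\}$ and supported in $\{\varrho\ge t,\ y_d\ge s\}$. By (S2), $|\nabla v|\le Ct^{-d/2-1}$ on $\{\varrho\ge t/2\}$. By interior estimates, $|\nabla^2v|\le Ct^{-d/2-1}/s$ on the support of $\eta$. In view of \eqref{lay}, the field $G=\eta\nabla v$ satisfies
$$
\|\nabla v-G\|_2+\epsilon\|\nabla G\|_2\le Ct^{1/16}+Ct^{-d/2-1}\big(s^{1/2}+\epsilon/s\big)\le Ct^{1/16}.
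$$
Take $W=v+\epsilon\chi^\epsilon\cdot G$ and $c_0=1$ in \eqref{en}. The chart is within $O(r)$ of an isometry, so Lemma \ref{L-cons} gives $\|\nabla\phi\|_2\le C(\|f\|_2+r+t^{1/16})$. Since $\|W-v\|_2\le C\epsilon$, the lemma follows.
\end{proof}

\section{Optimal growth estimates}\label{S5}

The origin need not be a free boundary point of the function $v$ in Lemma \ref{L-app}. The next lemma allows for this.

\begin{lemma}\label{L-flat}
Let $v$ be a flat solution in $B_{1/2}^+$ with $\|v\|_{L^2(B_{1/2}^+)}\le C_0$. If $|v(0)|+|\nabla v(0)|\le\tau^4$ for some $\tau>0$, then
$$
N(v,1/8)\le N(v,1/4)+C\tau^{1/2},
$$
where $C$ depends only on $d$ and $C_0$.
\end{lemma}

\begin{proof}
We may assume that $\tau\le1/16$. For $z\in B_\tau'$ put $N_z(s)=N(v(z+\cdot),s)$. By (S2) and polar coordinates, $N_z(s)^2$ is a convex function of $\ln s$ for $0<s\le1/4$.

Suppose that $B_\tau'$ contains a free boundary point $z$ of $v$. Then $v(z)=0$ and $\nabla v(z)=0$, so $N_z$ is bounded as $s\to0$. By convexity it is nondecreasing. Since $v$ is Lipschitz, $|N_z(s)-N_0(s)|\le C\tau$ for $s=1/8$ and $s=1/4$, and the claim follows.

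Otherwise $v$ is either positive or identically zero on $B_\tau'$. It then extends harmonically to $B_\tau$ by even or odd reflection. By (S2), $|v|\le C\tau^{3/2}$ there, and so $|\nabla^2v|\le C\tau^{-1/2}$ in $B_{\tau/2}$. Taylor's formula gives $N_0(\tau^2)\le C\tau^{-3}(\tau^4+\tau^{7/2})\le C\tau^{1/2}$. By convexity, $N_0(1/8)\le\max\{N_0(\tau^2),N_0(1/4)\}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Normalize $\|F\|_p=1$, so that $\|u_\e\|_\infty+\|F-u_\e\|_p\le C$. Let $x_0\in\Gamma_\e$. We claim that for $0<r\le r_1$, in the chart attached to the scale $r$,
\begin{equation}\label{step}
N(u_\e,r/8)\le N(u_\e,r/4)+C\omega(r)^{\sigma/24}\big\{N(u_\e,r)+1\big\}.
\end{equation}
This is trivial unless $\omega(r)$ is small. Apply Lemma \ref{L-app} to
$$
U(y)=\frac{u_\e(ry)}{r^{3/2}\{N(u_\e,r)+1\}} .
$$
We obtain a flat solution $v$ with $|U-v|\le\eta:=C\omega(r)^\sigma$ in $B_{1/4}^+$. Since $U(0)=0$, we have $v(0)\le\eta$.

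Let $s=\eta^{2/3}$. By (S2) and the inequality $v\ge0$ on $B'_{1/2}$, we have $0\le\eta-s|\nabla_{y'}v(0)|+Cs^{3/2}$. Thus $|\nabla_{y'}v(0)|\le C\eta^{1/3}$. Put $m=-\partial_{y_d}v(0)\ge0$. For any fixed $C_1$, it follows that
$$
U\le C\eta-my_d\quad\text{in }B^+_{C_1s}.
$$
If $m/\eta^{1/3}$ were larger than a suitable constant, Lemma \ref{L-con} would apply to $U(s\,\cdot)/(ms)$. Then $u_\e$ would vanish on $\partial\Omega$ near $x_0$, which is impossible because $x_0\in\Gamma_\e$. Hence $|v(0)|+|\nabla v(0)|\le C\eta^{1/3}$, and \eqref{step} follows from Lemma \ref{L-flat}.

Let $\rho_k=2^{-k}r_1$ and $M_k=1+\max_{j\le k}N(u_\e,\rho_j)$. Then $M_2\le C$. As long as $\rho_k>\e$, \eqref{step} gives
$$
M_{k+3}\le\big(1+C\omega(\rho_k)^{\sigma/24}\big)M_{k+2}.
$$
The sum of $\omega^{\sigma/24}$ over any dyadic sequence in $(0,r_1]$ is bounded independently of $\e$. So $N(u_\e,r)\le C$ for $\e\le r\le r_1$. We repeat the iteration in the second chart, starting from the radius $\min\{\e,r_1\}$. Balls in the two charts are comparable, and we conclude that
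\begin{equation}\label{growth}
\Big(\fint_{\Omega(x_0,r)}u_\e^2\Big)^{1/2}\le Cr^{3/2}\quad\text{for all }x_0\in\Gamma_\e\text{ and }r>0 .
\end{equation}

Finally, let $x\in\Omega$ and $\rho=\min\{\dist(x,\Gamma_\e),r_1\}$. By \eqref{growth} and the $L^\infty$ bound, the $L^2$ average of $u_\e$ over $\Omega(x,\rho)$ is at most $C\rho^{3/2}$. If $\delta(x)\ge\rho/20$, the interior estimate in (L2) gives \eqref{grad}. Otherwise let $x'$ be the boundary point nearest to $x$. The connected set $\Sigma_{\rho/4}(x')$ does not meet $\Gamma_\e$. Hence either $u_\e$ or $\partial u_\e/\partial\nu_\e$ vanishes on all of it, and the boundary estimate in (L2) gives \eqref{grad}.
\end{proof}

\section{Proof of Theorems \ref{T3} and \ref{T4}}\label{S6}

In the next lemma and in the proof of Theorem \ref{T3}, constants may depend on $F$ and $E$. We use the charts given by (S3).

\begin{lemma}\label{L-slide}
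Under the assumptions of Theorem \ref{T3}, there is $r_2>0$ such that for every $x_0\in E$ and all small $\e$,
$$
N(u_\e-u_0,r)\le C\,\frac\e r\,\ln\frac1r\qquad\text{whenever }\ C\e\ln(1/\e)\le r\le r_2 .
$$
\end{lemma}

\begin{proof}
Let $\e\le r\le r_0/4$ and rescale at $(x_0,r)$. For $0\le t\le r$ put
$$
U(y)=r^{-3/2}u_\e(ry),\qquad V^t(y)=r^{-3/2}u_0(ry+te_1),
$$
$$
e(r,t)=N\big((u_\e-u_0(\cdot+te_1))_+,r\big)=N\big((U-V^t)_+,1\big),\qquad\Theta=e(r,t)+t+\frac\e r .
$$
We first show that there are constants $\Lambda$, $C_1$ and $r_2$ such that
\begin{equation}\label{slide}
e(r/2,t')\le\Theta+C_1\frac\e r\qquad\text{if }r\le r_2\ \text{ and }\ t':=t+\Lambda r\Theta\le r .
\end{equation}

Let $\zeta(y)\ge0$ be a smooth radial function, equal to $1$ on $B_1$ and supported in $B_2$. By \eqref{fermi}, $\zeta V^t$ satisfies the homogenized Signorini conditions on all of $\partial\cO$. It is therefore the homogenized solution in $\cO$ with datum $(1-\Delta)(\zeta V^t)$. For $t=0$ this datum is bounded, by (S3). Applying (S1) at the scale $4r$, we get $\|V^0\|_{H^2(B_4^+)}\le C$. Hence $\|\zeta V^t\|_{H^2(\cO)}\le C$.

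Let $w$ solve \eqref{SP} in $\cO$, with period $\epsilon=\e/r$ and datum $(1-\Delta)(\zeta V^t)$. By Theorem \ref{T1},
\begin{equation}\label{w}
\|w-V^t\|_{L^2(B_1^+)}\le C\e/r .
\end{equation}
Put $F_r(y)=r^{1/2}F(ry)$. A translation by $(t/r)e_1$ changes $F_r$, and the coefficients of $\Delta$ in the variable $y$, by $O(t)$. Thus $-\Delta V^t+r^2V^t=F_r+R$, where $\|R\|_{L^2(B_1^+)}\le Ct$. In $B_1^+$ we have
$$
\cL_\epsilon U+r^2U=F_r,\qquad\cL_\epsilon w+r^2w=F_r+R+(1-r^2)(V^t-w).
$$
Let $z=(U-w)_+$ and let $\eta$ be a cut-off function. Test the variational inequalities for $U$ and $w$ with $-\eta^2z$ and $\eta^2z$, respectively. Together with \eqref{w}, this gives $\|z\|_{H^1(B_{1/2}^+)}\le C\Theta$.

Since $\re(y_1+iy_d)^{1/2}\ge y_d/3$ in $B_2^+$, (S3) gives $\partial_{y_1}V^0\ge cy_d-\kappa(r)$ there. Here $\kappa(r)\to0$ as $r\to0$, uniformly on $E$. Hence $V^{t'}-V^t\ge\Lambda\Theta(cy_d-\kappa(r))$ in $B_{1/2}^+$, and
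$$
(U-V^{t'})_+\le(z-c\Lambda\Theta y_d)_++\Lambda\kappa(r)\Theta+|w-V^t| .
$$
By Chebyshev's inequality, the set $\{z>c\Lambda\Theta y_d\}\cap B^+_{1/2}$ has measure at most $Cs+C(\Lambda s)^{-2}$ for every $s>0$. Take $s=\Lambda^{-2/3}$. The H\"older and Sobolev inequalities give, for some $\gamma>0$,
$$
e(r/2,t')\le C\big(\Lambda^{-\gamma}+\Lambda\kappa(r)\big)\Theta+C_1\e/r .
$$
Choosing first $\Lambda$ large and then $r_2\le1/(8\Lambda)$ small, we obtain \eqref{slide}.

Let $\rho_k=2^{-k}r_2$, $t_0=0$ and $t_{k+1}=t_k+\Lambda\rho_k\Theta_k$, where $\Theta_k$ is the value of $\Theta$ at $(\rho_k,t_k)$. By Theorem \ref{T1}, we can fix $M\ge4(1+C_1)$, independent of $\e$ and $x_0$, such that
\begin{equation}\label{ind}
e(\rho_k,t_k)\le M\e/\rho_k,\qquad t_k\le2\Lambda Mk\e
\end{equation}
holds for $k=0$. Suppose that \eqref{ind} holds for some $k$. Since $k\rho_k\le r_2$, we have $t_k\le M\e/(4\rho_k)$. Therefore
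$$
\Theta_k+C_1\e/\rho_k\le2M\e/\rho_k=M\e/\rho_{k+1}.
$$
By \eqref{slide}, \eqref{ind} then holds for $k+1$, provided that $2\Lambda M(k+1)\e\le\rho_k$. This is the case when $\rho_k\ge C\e\ln(1/\e)$.

Since $|u_0(\cdot+t_ke_1)-u_0|\le Ct_k\rho_k^{1/2}$ in $B_{\rho_k}^+$, \eqref{ind} gives the required bound for $(u_\e-u_0)_+$. The negative part is treated in the same way, with translations in the direction $-e_1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Apply Lemma \ref{L-slide} to a compact neighborhood $E'$ of $E$ in the set of regular points. Let $x_0\in E'$, $U(y)=r^{-3/2}u_\e(ry)$ and $U_0=a(x_0)\re(y_1+iy_d)^{3/2}$. Fix $\theta>0$. By Lemma \ref{L-slide}, (S3), Lemma \ref{L-hol} and interpolation,
$$
\|U-U_0\|_{L^\infty(B_{1/2}^+)}\le\theta\qquad\text{for }C_\theta\,\e\ln(1/\e)\le r\le r_\theta .
$$
The right-hand side of the equation for $U$ is $O(r^{1/2})$, so we may assume that it is also bounded by $\theta$.

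We have $U_0\ge c$ on $B'_{1/16}(e_1/4)$ and $U_0\le-cy_d$ in $B^+_{1/8}(-e_1/4)$. If $\theta$ is small, Lemma \ref{L-con} applies to a multiple of $U$ at each point of $B'_{1/16}(-e_1/4)$, with a fixed small radius. Writing $s=r/4$, we conclude that
\begin{equation}\label{sign}
u_\e>0\ \text{ on }B'_{s/4}(se_1),\qquad u_\e=0\ \text{ on }B'_{s/4}(-se_1),\qquad\text{for }C\e\ln(1/\e)\le s\le c .
\end{equation}
The segment from $-se_1$ to $se_1$ therefore meets $\Gamma_\e$. This proves the first estimate in \eqref{fb}.

For the second, let $x\in\Gamma_\e$ with $\dist(x,E)<\rho$. Let $x_0$ be a point of $\Gamma_0$ nearest to $x$, and put $s=|x-x_0|$. If $\rho$ is small, then $x_0\in E'$ and $x-x_0$ is normal to $\Gamma_0$. So $x$ has coordinates $\pm se_1+O(s^2)$ in the chart at $x_0$. By \eqref{sign}, $s\le C\e\ln(1/\e)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
The columns of $A$ are divergence free, so $\chi=0$ and $\widehat A=I$. Let $\Omega$ be the fixed convex domain $\cO$. Let $u_0=\zeta\re(x_1+ix_d)^{3/2}$, where $\zeta\ge0$ is smooth and radial, equal to $1$ on $B_2$ and supported in $B_3$. Then $u_0$ is the homogenized solution with $F=u_0-\Delta u_0$, and $0$ is a regular point. By homogeneity, $F$ is a smooth multiple of $\re(x_1+ix_d)^{3/2}$, so it is Lipschitz. Note that $F=u_0$ in $B_2^+$. We shall construct a subsolution of \eqref{SP} that is positive near the origin.

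Put
$$
c_0=\frac3{8\pi^2},\qquad s=\frac23c_0\,\e\ln\frac1\e,\qquad z=x_1+s+ix_d,\qquad M=3(d+1).
$$
For a parameter $K\ge0$, and with $0\le\arg z\le\pi$, define the harmonic function
$$
h=\re\Big\{z^{3/2}-c_0\e z^{1/2}\Big(\ln\frac z\e-i\pi\Big)-K\e\big(z^2+Mz^{1/2}\big)\Big\}.
$$
For $\e\le|z|\le4$ and $j\le5$ we have $|\nabla^jh|\le C_K|z|^{3/2-j}$. Let $\beta(\tau)=-(8\pi^2)^{-1}\sin2\pi\tau$, $\gamma(\tau)=2\int_0^\tau\beta$, and
$$
W=h-\e^2\beta(x_d/\e)\,\partial_1^2h+\e^3\gamma(x_d/\e)\,\partial_1^2\partial_dh .
$$
Since $\beta''=\frac12\sin2\pi\tau$ and $\gamma''=2\beta'$, the terms of order $1$ and $\e$ in $\cL_\e W$ cancel. Thus $|\cL_\e W|\le C_K\e^2|z|^{-5/2}$ for $\e\le|z|\le4$.

On $\{x_d=0\}$ we have $W=h$ and $\partial_dW=\partial_dh+\frac\e{4\pi}\partial_1^2h$. For $z<0$ this gives $W=-K\e z^2\le0$. For $z\ge\e$,
$$
\partial_dh=-\frac{3\e}{16\pi}z^{-1/2},\qquad\partial_1^2h=\frac34z^{-1/2}+O_K\big(\e z^{-3/2}(1+\ln(z/\e))\big).
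$$
The leading terms cancel by the choice of $c_0$, and so $|\partial_dW|\le C_K\e^{7/4}z^{-5/4}$.

Let $\widetilde W=\eta(|z|/\e)W$, where $\eta$ is smooth, $0\le\eta\le1$, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. Then
$$
|\cL_\e\widetilde W|\le f_1:=C_K\e^2(|z|+\e)^{-5/2},\qquad|\partial_d\widetilde W|\le f_2:=C_K\e^{7/4}(|z|+\e)^{-5/4}\quad\text{for }z>0 .
$$
Let $q=q(x_1,x_d)$ solve $\cL_\e q=f_1$ in the half-disc $\{|z|<4,\ x_d>0\}$, with $-\partial_dq=f_2$ on the diameter and $q=0$ on the arc. The measure defined by $f_1$ and $f_2$ has total mass at most $C_K\e^{3/2}$. Its mass in a disc of radius $\rho\le\e$ is at most $C_K\e^{1/2}\rho$. After even reflection, the logarithmic bound for planar Green functions with measurable coefficients \cite{DM} gives
$$
0\le q\le C_K\e^{3/2}\ln(1/\e).
$$

With $x''=(x_2,\dots,x_{d-1})$, define
$$
S_K=\widetilde W-q-K\e\big(|x''|^2-(d-1)x_d^2\big).
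$$
By construction,
\begin{equation}\label{sub}
\begin{gathered}
\cL_\e S_K\le-2K\e\quad\text{in }B_2^+,\\
S_K\le0\ \text{ on }B_2'\cap\{x_1\le-s\},\qquad\frac{\partial S_K}{\partial\nu_\e}\le0\ \text{ on }B_2'\cap\{x_1>-s\}.
\end{gathered}
\end{equation}
We have $c_0\e\ln(1/\e)=\frac32s$ and $|(z-s)^{3/2}-z^{3/2}+\frac32sz^{1/2}|\le Cs^{3/2}$. Hence, in $B_2^+$,
\begin{equation}\label{close}
|S_0-u_0|\le C_0\e,\qquad S_K=S_0-K\e Q+O_K\big(\e^{3/2}\ln(1/\e)\big),
\end{equation}
where $Q=|x+se_1|^2-(d+1)x_d^2+M\re z^{1/2}$. In $B_1^+$ we have $\re z^{1/2}\ge x_d/3$, and so $Q\ge|x+se_1|^2$.

We compare $S_K$ with $u_\e$ twice. First, $\cL_\e S_0+S_0\le F+C_0\e$ in $B_2^+$. For $k\ge0$, the function $(S_0-u_\e-k)_+$ vanishes on $B_2'\cap\{x_1\le-s\}$. By \eqref{sub} and \eqref{SP}, it satisfies Caccioppoli's inequality up to $B_2'$, with right-hand side $C_0\e$. De Giorgi's estimate, \eqref{close} and Theorem \ref{T1} give
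$$
\sup_{B_1^+}(S_0-u_\e)\le C\|S_0-u_\e\|_{L^2(B_2^+)}+C\e\le C_1\e .
$$
Now fix $K=4(C_0+C_1)$. For small $\e$, \eqref{sub} and \eqref{close} show that $\cL_\e S_K+S_K\le F$ in $B_1^+$ and that $S_K\le u_\e$ on $(\partial B_1)^+$. Testing with $(S_K-u_\e)_+$, we obtain $S_K\le u_\e$ in $B_1^+$.

On $B'_{s/2}$ we have $s/2\le z\le3s/2$. Therefore, for small $\e$,
$$
u_\e\ge S_K\ge(s/2)^{3/2}-C\e s^{1/2}\ln(s/\e)-C\e^{3/2}\ln(1/\e)>0\quad\text{on }B'_{s/2}.
$$
Thus $\dist(0,\Gamma_\e)\ge s/2=(8\pi^2)^{-1}\e\ln(1/\e)$.
\end{proof}

\end{document}
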